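\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}{}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sl}{\mathbb{S}}
\newcommand{\Mp}{\mathcal{M}_+}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bnu}{\bar\nu}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\title{A Wiener--Hopf factorization for free L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{free L\'evy process, reflection, Lindley recursion, Wiener--Hopf factorization, conformal map, random matrix}

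\begin{document}
\begin{abstract}
We determine the long-time behavior of an arbitrary free L\'evy process reflected at zero. An integral test decides whether there is an equilibrium law. When there is one, its reciprocal Cauchy transform is the conformal map of a slit plane onto an explicit domain, and it solves a Wiener--Hopf problem in which composition replaces multiplication. The same law is the limiting spectral distribution of Lindley's recursion for large matrices.

No moment assumptions are made on the free L\'evy process.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about free L\'evy processes that are kept positive by reflection. Bryc \cite{Bryc} computed the generator of the Markov processes attached to the free Meixner laws, and Anshelevich \cite{Ans} extended the formula to free L\'evy processes of finite variance. These results describe the unconstrained motion. For a classical L\'evy process, the next question is what happens in the presence of a barrier. The process reflected at zero has the same univariate laws as the running supremum, and its equilibrium is found from the Wiener--Hopf factorization. As far as we know, this part of the theory has had no free counterpart. The classical proofs decompose the trajectories, and a free L\'evy process has no trajectories.

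We find the equilibrium for every free L\'evy process that has one, and we determine which processes these are. The starting point is an integrated form of the generator formula. It shows that the flow of probability across a level is a fixed harmonic function of the Cauchy transform, and this turns the problem into one of conformal mapping. From free probability we need only basic properties of free convolution. Earlier work, and the sources of the ideas we use, are discussed in notes at the end.

Section \ref{Sect:Results} defines the reflection and states the theorems. Section \ref{Sect:Ele} contains the identities and the facts about conformal maps on which the proofs rest. The proofs are in Section \ref{Sect:Proofs}, and the notes form Appendix \ref{Sect:Notes}.

\section{Results}\label{Sect:Results}

Let $\HH$ be the upper half-plane and $\Sl=\CC\setminus[0,\infty)$. A \emph{law} is a probability measure on $\RR$, and $\Mp$ is the set of laws on $[0,\infty)$. For a law $\mu$ we write
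$$G_\mu(z)=\int\frac{\mu(dx)}{z-x},\qquad F_\mu=1/G_\mu,$$
and $\mu^+$ is the image of $\mu$ under $x\mapsto x^+=\max\{x,0\}$. The stochastic order $\mu\preceq\mu'$ means that $\mu(x,\infty)\le\mu'(x,\infty)$ for all $x$.

The laws $\nu_t$ of a free L\'evy process $(Y_t)$ form a semigroup under the free convolution $\boxplus$. By \cite[Theorem 5.10]{BV} and \cite{BNT}, the Voiculescu transform $F_{\nu_t}^{-1}(\zeta)-\zeta$ equals $t\varphi(\zeta)$, where
\begin{equation}\label{LK}
\varphi(\zeta)=b+\frac{\sigma^2}{\zeta}+\int\Big(\frac{x\zeta}{\zeta-x}-\chi(x)\Big)\Pi(dx),\qquad\zeta\in\HH .
\end{equation}
Here $b\in\RR$, $\sigma\geq0$, $\Pi$ is a L\'evy measure, and $\chi(x)=\max\{-1,\min\{x,1\}\}$. We exclude only the case $\varphi\equiv0$.

Take a partition $P=\{0=t_0<\dots<t_n=t\}$ and a positive operator $W_0$ of law $\mu$, free from $(Y_t)$. Lindley's recursion is
\begin{equation}\label{Lindley}
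W_j=(W_{j-1}+Y_{t_j}-Y_{t_{j-1}})^+,\qquad j=1,\dots,n.
\end{equation}
With $T_h\mu=(\mu\boxplus\nu_h)^+$, the law of $W_n$ is
$T_P\mu=T_{t_n-t_{n-1}}\cdots T_{t_1-t_0}\mu$.

\begin{proposition}\label{P:S}
For $\mu\in\Mp$, the laws $T_P\mu$ converge weakly to a law $S_t\mu\in\Mp$ as the mesh of $P$ tends to zero. The maps $S_t$ form a semigroup, and $t\mapsto S_t\mu$ is weakly continuous.
\end{proposition}

We put $\bnu_t=S_t\delta_0$. With classical convolution in place of $\boxplus$, this would be the law of $\sup_{s\le t}Y_s$.

The behavior for large $t$ depends on the tails of $\Pi$. Let
$$
k(y)=\begin{cases}\Pi(y,\infty)&\mbox{if }y>0,\\-\Pi(-\infty,y)&\mbox{if }y<0,\end{cases}
\qquad A(r)=1+\int_1^r|k(-y)|\,dy\quad(r\geq1).
$$
When $A(\infty)<\infty$, the process has the mean $m=b+\int_{|y|>1}k(y)dy\in(-\infty,\infty]$. We consider the condition
\begin{equation}\label{test}
\Big(A(\infty)<\infty\ \mbox{ and }\ m<0\Big)\quad\mbox{or}\quad
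\Big(A(\infty)=\infty\ \mbox{ and }\ \int_1^\infty\frac{k(y)}{A(y)}\,dy<\infty\Big).
\end{equation}

\begin{theorem}\label{T:test}
If \eqref{test} holds, then $(S_t)$ has a unique invariant law $\bnu\in\Mp$, and $S_t\mu\to\bnu$ weakly as $t\to\infty$, uniformly over $\mu$ in any tight subset of $\Mp$. If \eqref{test} fails, then $S_t\mu([0,x])\to0$ for all $\mu\in\Mp$ and all $x\geq0$.
\end{theorem}

Condition \eqref{test} is strictly stronger than finiteness of the supremum of the classical L\'evy process with the same triplet, see Note A.\ref{N:Erickson}.

To describe $\bnu$ we use the following primitive of $-\varphi(\zeta)/\zeta^2$ on $\HH$:
\begin{equation}\label{Psi}
\Psi(\zeta)=\frac b\zeta+\frac{\sigma^2}{2\zeta^2}+\int_{|y|\le1}\Big(\frac1{\zeta-y}-\frac1\zeta\Big)k(y)dy+\int_{|y|>1}\Big(\frac1{\zeta-y}+\frac1y\Big)k(y)dy.
\end{equation}
(To check that $\Psi'=-\varphi/\zeta^2$, integrate by parts in \eqref{LK}.) Its imaginary part is
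\begin{equation}\label{U}
U(\zeta)=\Im\Psi(\zeta)=-\frac{\Im\zeta}{|\zeta|^2}\,M(\zeta),
\end{equation}
where
\begin{equation}\label{M}
M(\zeta)=b+\sigma^2\Re\frac1\zeta+\int_\RR\Big(\frac{|\zeta|^2}{|\zeta-y|^2}-1_{|y|\le1}\Big)k(y)dy.
\end{equation}
Formula \eqref{M} makes sense on all of $\Sl$ if the value $-\infty$ is allowed on the negative axis. We set
$$\Omega=\{\zeta\in\Sl:M(\zeta)<0\}.$$
Finally, we call $\mu\in\Mp$ \emph{excessive} if $\mu\boxplus\nu_t\preceq\mu$ for all $t\geq0$.

The central result is the following.

\begin{theorem}\label{T:WH}
Assume \eqref{test}.
\begin{enumerate}
\item[(i)] The function $F_{\bnu}$ is the unique conformal map $F$ of $\Sl$ onto $\Omega$ which is real on $(-\infty,0)$ and satisfies $F(x)/x\to1$ as $x\to-\infty$.
\item[(ii)] A law $\mu\in\Mp$ is excessive if and only if $F_\mu=F_{\bnu}\circ F_\lambda$ for some $\lambda\in\Mp$. The least excessive law is $\bnu$.
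\item[(iii)] The law $\bnu$ is the only $\mu\in\Mp$ for which
\begin{equation}\label{WH}
\Psi\circ F_\mu=\Phi\quad\mbox{on }\HH
\end{equation}
with a function $\Phi$ that is analytic on $\CC\setminus(-\infty,0]$, is real on $(0,\infty)$, and has $\Im\Phi\geq0$ on $\HH$.
\end{enumerate}
\end{theorem}

Thus $\Psi=\Phi\circ F_{\bnu}^{-1}$ on $\Omega\cap\HH$, where $F_{\bnu}$ has its singularities on $[0,\infty)$ and $\Phi$ has its singularities on $(-\infty,0]$. This is the factorization in the title. When there are no negative jumps it can be solved, and we get a free Pollaczek--Khinchine formula. Write $R(w)=\varphi(1/w)$ for the $R$-transform of $\nu_1$.

\begin{corollary}\label{C:PK}
If $\Pi(-\infty,0)=0$ and $m<0$, then
$$\int_0^{G_{\bnu}(z)}R(w)\,dw=\frac mz,\qquad z<0.$$
\end{corollary}

The corollary covers the free Meixner processes of \cite{Bryc} with $\theta\geq2\sqrt\tau$, after a drift $-c<0$ is added. For $\theta=\tau=0$ it reads $G^2/2-cG=-c/z$, so $\bnu$ is the Marchenko--Pastur law on $[0,2/c]$. Theorem \ref{T:WH} covers all $\theta$ and $\tau$.

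The last theorem can be stated without free probability. Let $\xi_1,\xi_2,\dots$ be independent copies of a real random variable $\xi$. Independently of them, let $v_1,v_2,\dots$ be independent and uniform on the unit sphere of $\CC^N$, or of $\RR^N$. Define $N\times N$ matrices by
\begin{equation}\label{matrix}
W_0=0,\qquad W_j=(W_{j-1}+\xi_jv_jv_j^*)^+.
\end{equation}
For $N=1$ this is the waiting time in a single server queue. The corresponding free L\'evy process is the compound free Poisson process, for which
\begin{equation}\label{CP}
\varphi(\zeta)=\E\frac{\xi\zeta}{\zeta-\xi},\qquad U(\zeta)=-\E\arg(1-\xi/\zeta).
\end{equation}
Here and below $\arg$ is the principal argument. So in this case
\begin{equation}\label{angle}
\Omega\cap\HH=\{\zeta\in\HH:\E\arg(\zeta-\xi)<\arg\zeta\}.
\end{equation}

\begin{theorem}\label{T:matrix}
Suppose $\E\xi^2<\infty$ and $\E\xi<0$. If $n_N/N\to t\in[0,\infty]$ as $N\to\infty$, then the empirical spectral distribution of $W_{n_N}$ converges weakly, in probability, to $\bnu_t$. For $t=\infty$ the limit is $\bnu$, and $F_{\bnu}$ maps $\HH$ conformally onto the set \eqref{angle}.
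\end{theorem}

There is no upper restriction on $n_N$, so the theorem includes the stationary regime. For an example with jumps of both signs, let $\xi$ take the values $p$ and $-q$ with equal probabilities, where $0<p<q$. By the angle bisector theorem, \eqref{angle} is the part of $\HH$ outside the Apollonius circle $|\zeta-r|=r$, where $r=pq/(q-p)$. Hence $F_{\bnu}^{-1}(\zeta)=\zeta^2/(\zeta-r)$, and $\bnu$ is the Marchenko--Pastur law on $[0,4r]$.

Two questions remain open. We have no general formula for $\bnu_t$ at finite $t$, and none for the equilibrium of \eqref{Lindley} with a fixed positive time step.

\section{Elementary identities and an auxiliary domain}\label{Sect:Ele}

We use the following facts from \cite[Sections 4 and 5]{BV}. Free convolution is monotone for $\preceq$ in each argument, and
\begin{equation}\label{contr}
d(\mu\boxplus\nu,\mu'\boxplus\nu')\le d(\mu,\mu')+d(\nu,\nu')
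\end{equation}
holds for the L\'evy distance $d$ and also for the Kolmogorov distance. Voiculescu transforms add under $\boxplus$. This gives
\begin{equation}\label{subord}
F_\mu\big(z-t\varphi(\zeta)\big)=\zeta,\qquad\mbox{where }\zeta=F_{\mu\boxplus\nu_t}(z),
\end{equation}
for $z=iy$ with $y$ large. Since $\Im\varphi\le0$, the identity extends analytically to all $z\in\HH$. A compound free Poisson law with positive jumps belongs to $\Mp$, being a limit of free convolution powers of laws in $\Mp$.

It is convenient to encode a law by the harmonic function
$$\Lambda_\mu(z)=\int\arg(z-x)\,\mu(dx),\qquad z\in\HH .$$
It takes values in $(0,\pi)$, and it is the imaginary part of a primitive of $G_\mu$. It is also the Poisson integral of $\pi\mu(x,\infty)$, so $\mu\preceq\mu'$ if and only if $\Lambda_\mu\le\Lambda_{\mu'}$. Integration by parts gives $|\int f\,d\mu-\int f\,d\mu'|\le(\|f'\|_1+2\|f'\|_\infty)\,d(\mu,\mu')$, and therefore
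\begin{equation}\label{Lip}
|\Lambda_\mu(z)-\Lambda_{\mu'}(z)|+|G_\mu(z)-G_{\mu'}(z)|\le C_\eta\,d(\mu,\mu')\qquad\mbox{for }\Im z\geq\eta>0.
\end{equation}

\begin{lemma}\label{L:flux}
For every law $\mu$ and every $z\in\HH$,
\begin{equation}\label{flux}
\Lambda_{\mu\boxplus\nu_t}(z)=\Lambda_\mu(z)-\int_0^tU\big(F_{\mu\boxplus\nu_s}(z)\big)ds.
\end{equation}
\end{lemma}

\begin{proof}
With $\zeta=\zeta(z)$ as in \eqref{subord}, we claim that
\begin{equation}\label{HL}
\Lambda_{\mu\boxplus\nu_t}(z)=\Lambda_\mu\big(z-t\varphi(\zeta)\big)+t\Im\Big(\frac{\varphi(\zeta)}\zeta-\Psi(\zeta)\Big).
\end{equation}
By \eqref{subord}, the right hand side is the imaginary part of an analytic function of $z$ with derivative
$$\frac{1-t\varphi'(\zeta)\zeta'}{\zeta}+t\,\frac{\varphi'(\zeta)}{\zeta}\,\zeta'=\frac1\zeta=G_{\mu\boxplus\nu_t}(z).$$
So the two sides of \eqref{HL} differ by a constant. For $z=iy$ and $y\to\infty$ we have $\zeta\sim iy$ and $\varphi(\zeta)=o(y)$. Also $U(\zeta)\to0$, because $k$ vanishes at $\pm\infty$. Both sides tend to $\pi/2$, which proves \eqref{HL}.

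As $t\to0$ we have $\zeta\to F_\mu(z)$, and \eqref{HL} becomes
$$\Lambda_{\mu\boxplus\nu_t}(z)=\Lambda_\mu(z)-tU(F_\mu(z))+o(t).$$
Apply this to $\mu\boxplus\nu_s$ in place of $\mu$. The continuous function $s\mapsto\Lambda_{\mu\boxplus\nu_s}(z)$ then has the continuous right derivative $-U(F_{\mu\boxplus\nu_s}(z))$, and \eqref{flux} follows.
\end{proof}

\begin{lemma}\label{L:exc}
For $\mu\in\Mp$ the following are equivalent: {\rm(a)} $\mu$ is excessive; {\rm(b)} $U\circ F_\mu\geq0$ on $\HH$; {\rm(c)} $F_\mu(\HH)\subset\Omega$.
\end{lemma}

\begin{proof}
Differentiating \eqref{flux} at $t=0$ shows that (a) implies (b). Since $\varphi\not\equiv0$, the harmonic function $U\circ F_\mu$ is not constant. Under (b) it is therefore strictly positive, which is (c). By \eqref{subord}, $F_{\mu\boxplus\nu_s}(\HH)\subset F_\mu(\HH)$. So under (c) the integrand in \eqref{flux} is positive for all $s$, and (a) follows.
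\end{proof}

\subsection{A comparison principle}
We call $V:\HH\to[0,\infty)$ a \emph{boundary term} if
$$\lim_{\eta\to0^+}\ \sup_{x\geq\delta}V(x+i\eta)=0\qquad\mbox{for every }\delta>0.$$
By $\overline\partial_t$ and $\underline\partial_t$ we denote the upper and lower left derivatives in $t$.

\begin{lemma}\label{L:comp}
Let $(\mu_t)$ and $(\mu_t')$, $0\le t\le T$, be weakly continuous families of laws with $\mu_0\preceq\mu_0'$. Suppose that on $\HH$, for $0<t\le T$,
$$\overline\partial_t\Lambda_{\mu_t}\le-U\circ F_{\mu_t}+V,\qquad\underline\partial_t\Lambda_{\mu'_t}\geq-U\circ F_{\mu'_t}.$$
If $V=0$, or if $V$ is a boundary term and all $\mu'_t$ are in $\Mp$, then $\mu_T\preceq\mu'_T$.
\end{lemma}

\begin{proof}
Fix $\delta,\eta>0$ and translate every $\mu'_t$ to the right by $2\delta$. This preserves the hypotheses. Put
$$h_t=\Lambda_{\mu_t}-\Lambda_{\mu'_t},\qquad e(t)=\sup_{\Im z\geq\eta}h_t(z).$$
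The function $h_t$ is harmonic and tends to $0$ as $z\to\infty$. Thus $e(0)=0$, and $e$ is continuous by \eqref{Lip}.

Suppose that $e(t)>\eta/\delta$. By the maximum principle the supremum is attained at a point $z_0=x_0+i\eta$. There $\partial_xh_t=0$ and $\partial_yh_t\le0$, that is,
$$\Im G_{\mu_t}(z_0)=\Im G_{\mu'_t}(z_0),\qquad\Re G_{\mu_t}(z_0)\le\Re G_{\mu'_t}(z_0).$$
On the lower half-plane, $\frac d{dw}\Psi(1/w)=\varphi(1/w)$ has non-positive imaginary part. So $U(1/w)$ is non-increasing in $\Re w$, and
$$U(F_{\mu_t}(z_0))\geq U(F_{\mu'_t}(z_0)).$$
Since $e(t)-e(s)\le h_t(z_0)-h_s(z_0)$, we get $\overline\partial_te(t)\le V(z_0)$.

Under the second alternative, $\mu'_t$ is now carried by $[2\delta,\infty)$. If $x_0\le\delta$, then $\Lambda_{\mu'_t}(z_0)\geq\pi-\eta/\delta$, contrary to $e(t)>\eta/\delta$. So under either alternative,
$$\overline\partial_te(t)\le v:=\sup_{x\geq\delta}V(x+i\eta)\qquad\mbox{whenever }e(t)>\eta/\delta.$$
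It follows that $e(T)\le\eta/\delta+vT$. Letting $\eta\to0$ gives $h_T\le0$ on $\HH$. Finally let $\delta\to0$.
\end{proof}

\subsection{The domain $\Omega$}

\begin{lemma}\label{L:shape}
The set $\Omega$ is open. If it is unbounded, then
\begin{equation}\label{polar}
\Omega=\{-re^{i\gamma}:r>0,\ |\gamma|<\beta(r)\}
\end{equation}
for a function $\beta$ with $0<\beta(r)\le\pi$. In particular, $\Omega$ is then a simply connected domain containing $(-\infty,0)$.
\end{lemma}

\begin{proof}
The function $M$ is continuous off the real axis. Since $k\le0$ on $(-\infty,0)$, Fatou's lemma shows that $M$ is upper semicontinuous on $\Sl$. So $\Omega$ is open. We have $M(\bar\zeta)=M(\zeta)$. Because $k(y)$ has the sign of $y$, formula \eqref{M} shows that $M(re^{i\alpha})$ is non-increasing in $\alpha\in(0,\pi]$.

Next, $M(-r)$ is non-decreasing in $r$. Indeed, if $M(-r_0)>-\infty$, then the monotonicity of $k$ forces $k=0$ on $(-\infty,-r_0)$. For $y>-r_0$, the function $r^2k(y)/(r+y)^2$ is non-decreasing in $r\geq r_0$, and so is $-\sigma^2/r$.

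If $\Omega$ is unbounded, the monotonicity in $\alpha$ gives $M(-r)<0$ for arbitrarily large $r$, and hence for all $r>0$. This proves \eqref{polar}. The set \eqref{polar} retracts onto the negative axis along circles.
\end{proof}

Let $\calN$ be the class of analytic functions on $\Sl$ that map $\HH$ into $\HH$ and $(-\infty,0)$ into $(-\infty,0)$. The Nevanlinna measure of $f\in\calN$ is carried by $[0,\infty)$. Hence
$$c(f)=\lim_{x\to-\infty}f(x)/x\in[0,\infty)$$
exists and is the linear coefficient in the Nevanlinna representation of $f$. Consequently, the functions $F_\mu$ with $\mu\in\Mp$ are exactly the $f\in\calN$ with $c(f)=1$.

\begin{lemma}\label{L:map}
Suppose that an excessive law exists. Then there is a unique conformal map $F$ of $\Sl$ onto $\Omega$ normalized as in Theorem \ref{T:WH}(i), and $F=F_{\mu_*}$ for some $\mu_*\in\Mp$. A law $\mu\in\Mp$ is excessive if and only if $F_\mu=F\circ F_\lambda$ with $\lambda\in\Mp$. Moreover,
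\begin{equation}\label{Ahl}
\int_1^\infty\big(\pi-\beta(r)\big)\frac{dr}r<\infty,
\end{equation}
and $F^{-1}(\zeta)$ tends to $0$ as $\zeta\to0$ and to $\infty$ as $\zeta\to\infty$.
\end{lemma}

\begin{proof}
Let $\mu$ be excessive. By Lemmas \ref{L:exc} and \ref{L:shape}, $\Omega$ has the form \eqref{polar} and $F_\mu(\Sl)\subset\Omega$. Let $f:\Sl\to\Omega$ be the Riemann map with $f(-1)=-1$ and $f'(-1)>0$. It commutes with complex conjugation. So it is an increasing bijection of $(-\infty,0)$, and $f\in\calN$.

The function $\omega=f^{-1}\circ F_\mu$ belongs to $\calN$ and tends to $-\infty$ at $-\infty$. Therefore $c(f)c(\omega)=c(F_\mu)=1$. In particular $c(f)>0$, and $F(z)=f(z/c(f))$ is the required map. Two such maps differ by an automorphism of $\Sl$ that is increasing on $(-\infty,0)$, that is, by a dilation. So $F$ is unique. The same computation with $F$ in place of $f$ shows that $F^{-1}\circ F_\mu=F_\lambda$ with $\lambda\in\Mp$. Conversely, $F\circ F_\lambda$ takes its values in $\Omega$, and Lemma \ref{L:exc} applies.

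The function $g(s)=\log(-F^{-1}(-e^s))$ maps $\{u+i\gamma:|\gamma|<\beta(e^u)\}$ conformally onto the strip $|\Im s|<\pi$, and it is an increasing bijection of $\RR$. Ahlfors' distortion theorem \cite[Chapter IV, \S4]{Nev} says that for $u_2-u_1>4\pi$,
$$\inf_{\Re s=u_2}\Re g(s)-\sup_{\Re s=u_1}\Re g(s)\ \geq\ \int_{u_1}^{u_2}\frac{\pi\,du}{\beta(e^u)}-8\pi .$$
Take $u_1=0$. Since $g(u)-u\to0$ as $u\to\infty$, the integral of $\pi/\beta(e^u)-1$ over $(0,\infty)$ is finite, and \eqref{Ahl} follows. The right hand side is at least $u_2-u_1-8\pi$. Letting $u_2\to\infty$ with $u_1=0$, or $u_1\to-\infty$ with $u_2=0$, gives the last assertion.
\end{proof}

\begin{proposition}\label{P:test}
An excessive law exists if and only if \eqref{test} holds.
\end{proposition}

\begin{proof}
For $\zeta\in\HH$ with $r=|\zeta|\geq2$ we have
$$M(\zeta)=b+M_+(\zeta)-M_-(\zeta)+O(1/r),\qquad M_\pm(\zeta)=\int_1^\infty\frac{r^2}{|\zeta\mp y|^2}\,|k(\pm y)|\,dy.$$
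By monotonicity, $r|k(\pm r)|\le2\int_{r/2}^r|k(\pm y)|dy$. This gives $A(2r)\le3A(r)$ and
\begin{equation}\label{E2}
M_-(\zeta)\le\int_1^\infty\min\{1,r^2/y^2\}\,|k(-y)|dy\le3A(r)\qquad\mbox{if }\Re\zeta\geq0.
\end{equation}
For all values of $\arg\zeta$,
\begin{equation}\label{E1}
M_-(\zeta)\geq\int_1^\infty\frac{r^2}{(r+y)^2}|k(-y)|dy\geq\frac{A(r)-1}4 .
\end{equation}

\emph{Sufficiency.} Assume \eqref{test}. Let $Q(\zeta)$ be the part of the integral $M_+(\zeta)$ that comes from $r/2\le y\le2r$. Then
\begin{equation}\label{E3}
M_+(\zeta)-Q(\zeta)\le\int_1^{r/2}\frac{r^2}{(r-y)^2}k(y)dy+2rk(r)\le8\int_1^rk(y)dy.
\end{equation}
If $A(\infty)=\infty$, then $\int_1^rk=o(A(r))$ by dominated convergence, since $k/A$ is integrable. By \eqref{E1}, $M-Q\le-A(r)/5$ for large $r$. If $A(\infty)<\infty$, then $k$ is integrable on $(1,\infty)$, and the middle terms of \eqref{E3} and \eqref{E1} tend to $\int_1^\infty k$ and to $A(\infty)-1$. So $\limsup_{r\to\infty}(M-Q)\le m<0$. In both cases there are $c>0$ and $r_0\geq2$ such that
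\begin{equation}\label{E4}
M(\zeta)\le Q(\zeta)-cA(r)\qquad\mbox{for }r>r_0.
\end{equation}

The function $n(y)=12k(y)/(cA(y))$ is integrable on $(1,\infty)$. Let $\rho$ be the law with Voiculescu transform
$$\varphi_\rho(\zeta)=2r_0+\frac{r_0^2}\zeta+\int_1^\infty\frac{y\zeta}{\zeta-y}\,n(y)dy.$$
It is the free convolution of a semicircle law on $[0,4r_0]$ and a compound free Poisson law with positive jumps, so $\rho\in\Mp$. If $\zeta=F_\rho(z)$ with $z\in\HH$, then $\zeta+\varphi_\rho(\zeta)=z$. Taking imaginary parts, we find
$$\frac{r_0^2}{r^2}+\int_1^\infty\frac{y^2n(y)}{|\zeta-y|^2}dy<1.$$
Thus $r>r_0$. Since $y^2/A(y)\geq r^2/(12A(r))$ on $[r/2,2r]$, we also get $Q(\zeta)<cA(r)$. By \eqref{E4}, $\zeta\in\Omega$. So $\rho$ is excessive by Lemma \ref{L:exc}.

\emph{Necessity.} Let $\mu$ be excessive, and suppose first that $A(\infty)<\infty$. Put $\zeta_s=F_\mu(is)$, so that $\zeta_s\sim is$ as $s\to\infty$. Harnack's inequality for the positive harmonic function $U\circ F_\mu$ gives $U(\zeta_s)\geq U(\zeta_1)/s$ for $s\geq1$. By \eqref{U}, $\limsup M(\zeta_s)<0$. On the other hand, $|\zeta_s|^2/|\zeta_s-y|^2\to1$ boundedly in $y$. So $M(\zeta_s)\to m$, by dominated convergence or, if $m=\infty$, by Fatou's lemma. Hence $m<0$.

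Now suppose that $A(\infty)=\infty$. Let $\zeta=re^{i\alpha}$ with $r\geq2$ and $0<\alpha\le1$. For $r(1-\alpha/2)\le y\le r$ we have $|\zeta-y|\le2r\alpha$ and $k(y)\geq k(r)$. Therefore $M_+(\zeta)\geq rk(r)/(8\alpha)$. If $\zeta\in\Omega$, then \eqref{E2} gives $M_+(\zeta)\le CA(r)$. So for some $c>0$,
$$\pi-\beta(r)\geq\min\{1,rf(r)\},\qquad\mbox{where }f=ck/A.$$
The function $f$ is non-increasing. If $rf(r)\geq1$, then $sf(s)\geq1/2$ on $[r/2,r]$, and by \eqref{Ahl} this can happen only for $r$ in a bounded set. So \eqref{Ahl} yields $\int^\infty f(r)dr<\infty$.
\end{proof}

\section{Proofs of the main results}\label{Sect:Proofs}

We use the following \emph{barrier principle} several times. If $\lambda_t\in\Mp$ satisfy $\mu\preceq\lambda_0$ and $\lambda_s\boxplus\nu_{t-s}\preceq\lambda_t$ for $s<t$, then $T_P\mu\preceq\lambda_t$ for every partition $P$ of $[0,t]$. This follows by induction from the monotonicity of $\boxplus$, because $\lambda_t^+=\lambda_t$.

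\begin{proof}[Proof of Proposition \ref{P:S}]
Fix $0<\eps\le1$. Write $\nu_t=\nu_t'\boxplus\nu_t''$, where $(\nu''_t)$ is the compound free Poisson semigroup whose L\'evy measure is the restriction of $\Pi$ to $(\eps,\infty)$. For $(\nu'_t)$, the function \eqref{M} is smaller than some $c>0$ on $|\zeta|\geq2\eps$. The semicircle law $\gamma$ on $[0,8\eps]$ has $|F_\gamma|>2\eps$ on $\HH$. By Lemma \ref{L:exc} it is excessive for the semigroup $\nu'_t\boxplus\delta_{-ct}$. The barrier $\lambda_t=\mu\boxplus\gamma\boxplus\delta_{ct}\boxplus\nu_t''$ now gives the second of the inequalities
\begin{equation}\label{sandwich}
\mu\boxplus\nu_t\ \preceq\ T_P\mu\ \preceq\ \mu\boxplus\delta_{8\eps+ct}\boxplus\nu''_t .
\end{equation}
The first holds because $\lambda\preceq\lambda^+$ for every law $\lambda$.

For the same reason, $T_P\mu$ increases when $P$ is refined. By \eqref{sandwich}, this directed family converges weakly to its least upper bound $S_t\mu\in\Mp$. Given $P$, a partition $P'$ of small mesh refines a partition $P''$ whose points are close to the corresponding points of $P$. Then $T_{P''}\mu\preceq T_{P'}\mu\preceq S_t\mu$, and $T_{P''}\mu$ is close to $T_P\mu$ by \eqref{contr}. This proves convergence as the mesh tends to zero.

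The maps $T_P$ preserve $\preceq$ and do not increase the L\'evy or the Kolmogorov distance. The same is therefore true of $S_t$. Partitions that contain an intermediate point give the semigroup property. Finally, \eqref{sandwich} and \eqref{contr} show that $\limsup_{t\to0}\sup_\mu d(S_t\mu,\mu)\le8\eps$. Since $\eps$ is arbitrary, $t\mapsto S_t\mu$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:test} and of Theorem \ref{T:WH}(i), (ii)]
\emph{Step 1: the dichotomy.} We have $\bnu_{t+h}=S_t\bnu_h\succeq\bnu_t$. So $\bnu_t$ converges vaguely to a measure $\bnu$ on $[0,\infty)$ of total mass $a\le1$, and $G_{\bnu_t}\to G_{\bnu}$ on $\HH$.

Suppose that $a>0$. We claim that $U(1/G_{\bnu}(z))\geq0$ for all $z\in\HH$. If this fails at $z$, then by \eqref{contr} and \eqref{Lip} there are $c,h>0$ such that $U(F_{\bnu_t\boxplus\nu_s}(z))\le-c$ for all $s\le h$ and all large $t$. By \eqref{sandwich} and \eqref{flux},
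$$\Lambda_{\bnu_{t+h}}(z)\geq\Lambda_{\bnu_t\boxplus\nu_h}(z)\geq\Lambda_{\bnu_t}(z)+ch$$
for all large $t$. This is impossible, as $\Lambda\le\pi$.

The function $z\mapsto G_{\bnu}(az)$ is the Cauchy transform of a law in $\Mp$, and by the claim and Lemma \ref{L:exc} this law is excessive. Conversely, by the barrier principle every excessive law dominates all $\bnu_t$, so its existence forces $a=1$. Now apply Proposition \ref{P:test}. If \eqref{test} fails, then $a=0$, and the second part of Theorem \ref{T:test} follows from $S_t\mu\succeq\bnu_t$. If \eqref{test} holds, then $a=1$ and $\bnu$ is the least excessive law. It is invariant, because $S_h\bnu=\lim_tS_h\bnu_t=\bnu$. From now on we assume \eqref{test}.

\emph{Step 2: identification of $\bnu$.} Let $\mu_*$ be the law from Lemma \ref{L:map}. It is excessive, so $\bnu\preceq\mu_*$. Hence
\begin{equation}\label{Stieltjes}
\int\frac{\bnu(dy)}{y+r}\geq\int\frac{\mu_*(dy)}{y+r},\qquad r>0.
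\end{equation}
By the same lemma, $F_{\bnu}=F_{\mu_*}\circ F_\lambda$ with $\lambda\in\Mp$. Since $F_\lambda(-r)\le-r$ and $F_{\mu_*}$ is increasing on $(-\infty,0)$, we get $F_{\bnu}(-r)\le F_{\mu_*}(-r)<0$. This is the reverse of \eqref{Stieltjes}. So $\bnu=\mu_*$, and parts (i) and (ii) of Theorem \ref{T:WH} follow from Lemma \ref{L:map}.

\emph{Step 3: other initial laws.} For small $\eps>0$, the semigroup $\nu_t\boxplus\delta_{\eps t}$ also satisfies \eqref{test}. Let $\bnu^\eps$ be its least excessive law. As $\eps\downarrow0$, these laws decrease to some $\mu'\in\Mp$, and the domains $\{M<-\eps\}$ increase to $\Omega$. By Step 2 and Carath\'eodory's kernel theorem, $F_{\mu'}=\lim F_{\bnu^\eps}$ maps $\Sl$ conformally onto $\Omega$. Hence $\mu'=\bnu$.

The barrier $\lambda_t=\bnu^\eps\boxplus\delta_{\eps(T-t)}$, $0\le t\le T$, shows that $S_T\mu\preceq\bnu^\eps$ for every $\mu$ carried by $[0,\eps T]$. An arbitrary $\mu\in\Mp$ is within Kolmogorov distance $\mu(\eps T,\infty)$ of such a law. Therefore
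$$\bnu_T(x,\infty)\ \le\ S_T\mu(x,\infty)\ \le\ \bnu^\eps(x,\infty)+\mu(\eps T,\infty).$$
Letting $T\to\infty$ and then $\eps\to0$ proves that $S_T\mu\to\bnu$, uniformly on tight sets. In particular, there is no other invariant law.
\end{proof}

The remaining proofs use a characterization of the reflected evolution.

\begin{lemma}\label{L:unique}
Let $(\mu_t)_{0\le t\le T}$ be a weakly continuous family in $\Mp$, and let $V$ be a boundary term. Suppose that for $s<t$ and $z\in\HH$,
\begin{equation}\label{Skor}
0\ \le\ \Lambda_{\mu_t}(z)-\Lambda_{\mu_s}(z)+\int_s^tU(F_{\mu_r}(z))dr\ \le\ (t-s)V(z).
\end{equation}
Then $\mu_t=S_t\mu_0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:comp} with $V=0$ to the families $\mu_s\boxplus\nu_{t-s}$ and $\mu_t$, $t\geq s$. Its hypotheses hold by \eqref{flux} and the first inequality in \eqref{Skor}. We get $\mu_s\boxplus\nu_{t-s}\preceq\mu_t$. So $(\mu_t)$ is a barrier, and $S_t\mu_0\preceq\mu_t$.

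Put $\mu'_t=S_t\mu_0$. By \eqref{sandwich}, $\mu'_t\succeq\mu'_s\boxplus\nu_{t-s}$, so \eqref{flux} gives $\underline\partial_t\Lambda_{\mu'_t}\geq-U\circ F_{\mu'_t}$. Lemma \ref{L:comp} and the second inequality in \eqref{Skor} now yield $\mu_t\preceq\mu_t'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:WH}(iii)]
Let $\Phi=\Psi\circ F_{\bnu}$. By part (i), $\Im\Phi>0$ on $\HH$. Let $z\in\HH$ tend to a point of $(0,\infty)$. Every cluster value $\zeta_0$ of $F_{\bnu}(z)$ lies on the boundary of $\Omega$, and by the last assertion of Lemma \ref{L:map} it is neither $0$ nor $\infty$. If $\zeta_0\in\HH$, then $U(\zeta_0)=0$. If $\zeta_0>0$, then $M$ is bounded below near $\zeta_0$, and \eqref{U} gives $\limsup_{\zeta\to\zeta_0}U(\zeta)\le0$. In either case $\Im\Phi(z)\to0$. By Schwarz reflection, $\Phi$ extends as required.

Conversely, suppose that \eqref{WH} holds. The Nevanlinna measure of $\Phi$ is carried by $(-\infty,0]$, so $\Im\Phi(x+i\eta)\le C_\delta\eta$ for $x\geq\delta$. Thus $V=\Im\Phi$ is a boundary term, and the constant family $\mu_t=\mu$ satisfies \eqref{Skor}. By Lemma \ref{L:unique}, $\mu$ is invariant, so $\mu=\bnu$.
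\end{proof}

\begin{proof}[Proof of Corollary \ref{C:PK}]
Here $\Psi$ is analytic on $\Sl$ and real on $(-\infty,0)$. So $\Phi$ continues with real values across both open half-lines. Its Nevanlinna measure is then carried by $\{0\}$, and $\Phi(z)=c_1z+c_2+c_3/z$. By \eqref{Psi}, $\Psi(\zeta)=\Psi(-\infty)+m/\zeta+o(1/\zeta)$ as $\zeta\to-\infty$. Since $F_{\bnu}(z)\sim z$, we get $\Phi(z)=\Psi(-\infty)+m/z$. It remains to note that $\Psi(1/w)-\Psi(-\infty)=\int_0^wR$ for $w<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:matrix}]
Condition \eqref{test} holds with $m=\E\xi$. We write $\Lambda_W$ and $G_W$ for the transforms of the empirical spectral distribution of a matrix $W$.

\emph{Step 1: a bound on the trace.} The law of $v_j$ is rotation invariant, so the ordered spectrum of $W_j$ is a Markov chain. If two diagonal matrices satisfy $W\le W'$ and are updated with the same $\xi$ and $v$, then by Weyl's inequality their ordered spectra remain ordered. The chain starts from its least state, so it is stochastically increasing, and $\E\Tr W_j^2$ is non-decreasing in $j$. Since
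$$\E\Tr W_{j+1}^2\le\E\Tr W_j^2+\tfrac2N\,\E\xi\;\E\Tr W_j+\E\xi^2,$$
we obtain
\begin{equation}\label{Kingman}
\tfrac1N\E\Tr W_j\le K:=\frac{\E\xi^2}{2|\E\xi|}\qquad\mbox{for all }j\mbox{ and }N.
\end{equation}

\emph{Step 2: one update.} Fix $z\in\HH$ and put $g_j=v_j^*(z-W_{j-1})^{-1}v_j$, so that $\Im g_j<0$. Adding $\xi_jv_jv_j^*$ to $W_{j-1}$ multiplies $\det(z-W_{j-1})$ by $1-\xi_jg_j$. By continuity in $\xi_j$, it changes $N\Lambda(z)$ by exactly $\arg(1-\xi_jg_j)$. The resulting matrix has at most one negative eigenvalue $x$, and $x\geq-|\xi_j|$. Moving this eigenvalue to $0$ increases $N\Lambda(z)$ by $\int_x^0\Im z\,|z-y|^{-2}dy$. Thus
\begin{equation}\label{onestep}
0\le N\big(\Lambda_{W_j}(z)-\Lambda_{W_{j-1}}(z)\big)-\arg(1-\xi_jg_j)\le|\xi_j|\,V_0(z),
\end{equation}
where $V_0(z)=\Im z/\operatorname{dist}(z,(-\infty,0])^2$ is a boundary term.

\emph{Step 3: a time window.} Fix $T,C>0$ and any sequence of indices $j_0=j_0(N)\geq0$. For $0\le t\le T$, let $\mu^N_t$ be the spectral distribution of $W_{j_0+\lfloor Nt\rfloor}$. Let $E_N$ be the event $\{\Tr W_{j_0}\le CN\}$. We claim that
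\begin{equation}\label{hydro}
1_{E_N}\sup_{t\le T}d(\mu^N_t,S_t\mu^N_0)\to0\quad\mbox{in probability.}
\end{equation}
Below, $\sum$ is the sum over $j_0<j\le j_0+Nt$, and limits are in probability, uniformly in $t\le T$. By the law of large numbers,
\begin{equation}\label{err1}
\tfrac1N\sum|\xi_j|\to t\,\E|\xi|.
\end{equation}
We have $\Tr W_j\le\Tr W_{j-1}+|\xi_j|$. So on $E_N$, outside an event whose probability tends to zero, all $\mu_t^N$ lie in the compact set $\mathcal K\subset\Mp$ of laws with mean at most $C+T\E|\xi|+1$.

By \eqref{CP}, the variables $\arg(1-\xi_jg_j)+U(1/g_j)$ are martingale differences bounded by $2\pi$. Given $W_{j-1}$, the variable $g_j$ has mean $G_{W_{j-1}}(z)$ and variance at most $2/(N(\Im z)^2)$. The function $w\mapsto U(1/w)$ is bounded, and it is uniformly continuous near the compact set $\{G_\mu(z):\mu\in\mathcal K\}$. By the inequalities of Doob and Chebyshev,
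\begin{equation}\label{err2}
\frac{1_{E_N}}N\sum\Big(\arg(1-\xi_jg_j)+U\big(1/G_{W_{j-1}}(z)\big)\Big)\to0 .
\end{equation}

Suppose that \eqref{hydro} fails, and fix a countable dense set $Z\subset\HH$. Along a subsequence we can then select one outcome in each $E_N$ with three properties: all $\mu^N_t$ lie in $\mathcal K$; the limits \eqref{err1} and \eqref{err2} hold for the selected outcomes, for every $z\in Z$; and the supremum in \eqref{hydro} stays above a positive constant.

By \eqref{onestep}, the functions $t\mapsto\Lambda_{\mu^N_t}(z)$ are asymptotically equicontinuous. The maps $\mu\mapsto\Lambda_\mu(z)$, $z\in Z$, separate the points of $\mathcal K$, so they generate its topology. By the Arzel\`a--Ascoli theorem, a further subsequence of $(\mu^N_t)$ converges uniformly to a continuous family $(\mu_t)$ in $\mathcal K$. Summing \eqref{onestep} and using \eqref{err1} and \eqref{err2}, we obtain \eqref{Skor} with $V=\E|\xi|\,V_0$, first for $z\in Z$ and then, by continuity, on $\HH$. By Lemma \ref{L:unique}, $\mu_t=S_t\mu_0$. Since $S_t$ does not increase $d$, this contradicts the third property. So \eqref{hydro} holds.

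\emph{Step 4: conclusion.} If $n_N/N\to t<\infty$, apply \eqref{hydro} with $j_0=0$ and $T>t$. Suppose that $n_N/N\to\infty$, and let $\eps>0$ and $C=K/\eps$. By Theorem \ref{T:test}, there is $T$ such that $d(S_T\mu,\bnu)<\eps$ for all $\mu\in\Mp$ with mean at most $C$. Take $j_0=n_N-\lfloor NT\rfloor$. By \eqref{Kingman}, $\Pr(E_N)\geq1-\eps$. So \eqref{hydro} gives
$$\limsup_{N\to\infty}\Pr\big(d(\mu^N_T,\bnu)>2\eps\big)\le\eps,$$
and $\mu_T^N$ is the spectral distribution of $W_{n_N}$. The description of $F_{\bnu}$ is Theorem \ref{T:WH}(i).
\end{proof}

\appendix
\section{Notes}\label{Sect:Notes}

\begin{note}
Biane \cite{Biane98} showed that a process with free increments has a classical Markov version. Bryc \cite{Bryc} found its generator in the free Meixner case. He asked about general free L\'evy processes and about $q$-Meixner processes, and these questions were answered in \cite{Ans} and \cite{BW}. A recent construction from the finite free heat flow is in \cite{Wang}.

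The generator of \cite{Bryc,Ans} sends $1/(z-x)$ to $\varphi(F_{\nu_t}(z))/(z-x)^2$. Taking expectations gives $\partial_tG_{\nu_t}=-\partial_z\Psi(F_{\nu_t})$, which is Voiculescu's equation \cite{Voi}. Lemma \ref{L:flux} is its primitive in $z$.
\end{note}

\begin{note}
By Biane's theorem, the sequence \eqref{Lindley} also has a classical version. It is a Markov chain that alternates Biane's transition probabilities with the map $x\mapsto x^+$. Our theorems concern the univariate laws. We do not construct a continuous-time limit of this chain.

The law $\bnu_t$ should not be confused with the free maximum of Ben Arous and Voiculescu \cite{BAV}, which is taken in the spectral order. The composition in Theorem \ref{T:WH}(ii) is Muraki's monotone convolution \cite{Muraki}.
\end{note}

\begin{note}
The scalar recursion is due to Lindley \cite{Lin}. For its solution see Spitzer \cite{Spitzer}, and for the monotone construction of the equilibrium see Loynes \cite{Loynes}. Inequality \eqref{Kingman} is Kingman's bound \cite{King}, applied to traces. Without the positive part, \eqref{matrix} is the model of Marchenko and Pastur \cite{MP}.

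For free Brownian motion with drift the answer is to be expected, since the Marchenko--Pastur law is the equilibrium measure of a logarithmic gas on a half-line in a linear potential. Our proofs do not use such an energy description.
\end{note}

\begin{note}\label{N:Erickson}
Let $\Pi$ be a probability measure with $A(\infty)=\infty$. By Erickson's theorem \cite{Erickson}, the classical random walk with step law $\Pi$ has a finite supremum if and only if $\int_1^\infty x\,\Pi(dx)/A(x)<\infty$. Since $x/A(x)\le1+\int_1^xdy/A(y)$, this follows from \eqref{test}.

The converse fails. Suppose that $\Pi(-\infty,-y)=1/\log y$ and $\Pi(y,\infty)=1/\log^2y$ for large $y$. Then $A(y)\sim y/\log y$. Erickson's integral converges, while the integral in \eqref{test} diverges. So the classical reflected process has an equilibrium, and the free one escapes to infinity.
\end{note}

\begin{note}
Under a logarithmic moment condition, $u\mapsto\Psi(1/(iu))$ is, up to an additive constant, the logarithm of the characteristic function of a classical L\'evy process with completely monotone jumps. The multiplicative Wiener--Hopf factors of such processes were studied by Rogers \cite{Rogers} and Kwa\'snicki \cite{Kw}. The curve $U=0$ corresponds to what Kwa\'snicki calls the spine, and the angular monotonicity in Lemma \ref{L:shape} is the one found there. The classical factors are given by integrals along this curve, whereas the free factor is the Riemann map onto one side of it.
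\end{note}

\begin{note}
Comparison principles for the distribution functions of Dyson and Wishart flows were proved in \cite{BDLL} with viscosity solutions. Lemma \ref{L:comp} is in the same spirit, with the touching point moved into the upper half-plane. The description of the range of $F_\rho$ in the proof of Proposition \ref{P:test} follows Biane \cite{Biane97}.
\end{note}

\end{document}
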